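\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.25in]{geometry}
\usepackage[bookmarks=false]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cp}{\mathrm{cap}}
\newcommand{\cu}{\mathrm{cup}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\om}{\mathfrak{o}_m}
\newcommand{\som}{\mathfrak{so}_m}
\newcommand{\Web}{\mathbf{Web}_{\R}(O(m))}
\newcommand{\Fund}{\mathbf{Fund}(U_{\R}(\om))}
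\newcommand{\qi}[1]{\langle #1\rangle}
\newcommand{\web}[1]{\begin{tikzpicture}[scale=.42,thick,draw=blue!70!black,
  baseline=(current bounding box.center),
  every node/.style={font=\scriptsize}]#1\end{tikzpicture}}
\newcommand{\Iweb}[1]{\web{
  \draw (-1,0) node[below]{$k$} -- (0,1) -- (1,0) node[below]{$1$};
  \draw (0,1) -- node[right]{$#1$} (0,2);
  \draw (-1,3) node[above]{$k$} -- (0,2) -- (1,3) node[above]{$1$};}}

\title{Quantum orthogonal webs via a Jucys--Murphy element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Bodish--Wu presentation of the category generated by the exterior powers for the quantum orthogonal group. Fullness and faithfulness both come from one eigenvalue bound, and no fundamental theorem of invariant theory is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Kuperberg \cite{Kup} asked for presentations, by planar graphs and local relations, of the categories generated by the fundamental representations of quantum groups, and he found them in rank two. Answers are now available in type $A$ \cite{CKM}, type $C$ \cite{BERT}, and type $B$ \cite{BER}.

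For the orthogonal group, Bodish and Wu \cite{BW} presented the category generated by the quantum exterior powers of the vector representation. Signed versions of their relations reappear in \cite{BER}. There are other orthogonal web categories, studied through Howe duality, for a coideal subalgebra \cite{ST} and for the group $O(m)$ in characteristic different from two \cite{BT}. They do not describe the Drinfeld--Jimbo quantization.

The proof in \cite{BW} uses the first and second fundamental theorems for $O(m)$, the first fundamental theorem for its quantization, and integral forms of both categories, which carry faithfulness from $q=1$ to generic $q$. This paper gives a direct proof which needs none of these.

\subsection{Results}

\begin{notation}
Fix $m\ge1$. Let $\R$ be either $\F:=\C(q)$, or $\C$ with $q=1$. Set
\[
v:=q^2,\qquad z:=v-v^{-1},\qquad r:=v^{m-1},\qquad t_k:=q^{m-2k}+q^{2k-m}.
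\]
For $k\in\mathbb Z$, let $\qi{k}$ be the Laurent polynomial $(v^k-v^{-k})/(v-v^{-1})$. Put $\qi{k}!:=\qi{1}\cdots\qi{k}$ and $\delta:=1+\qi{m-1}$.
\end{notation}

Self-dual objects in a pivotal category are always symmetrically self-dual, so morphisms between them can be drawn as unoriented planar diagrams. We write $f^*$ for the half turn of $f$. For a self-dual object $X$ we write $X^n:=X^{\otimes n}$ and $e:=\cu\circ\cp\in\End(X^2)$. The quarter turn of $x\in\End(X^2)$ is $x^\circ$, so $\id^\circ=e$ and $e^\circ=\id$. Scalars also stand for multiples of identity morphisms.

\begin{definition}[{\cite{BW}}]\label{D:web}
The $\R$-linear pivotal category $\Web$ is generated by self-dual objects $k\in\mathbb Z_{\ge0}$ and by trivalent vertices
\[
M_k:(k-1)\otimes1\to k\qquad\text{and}\qquad M'_k:1\otimes(k-1)\to k\qquad(k\ge1).
\]
The object $0$ is the unit $\one$, and $M_1=M_1'=\id$. Write $X$ for the object $1$, and put
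\[
S_k:=(M'_k)^*,\qquad u:=S_2M_2,\qquad
\Gamma_k(x):=(M_k\otimes\id_X)(\id_{k-1}\otimes x)(S_k\otimes\id_X)
\]
for $x\in\End(X^2)$. The relations are $\id_k=0$ for $k>m$ and, for all $k\ge1$,
\begin{align*}
&\text{(a)}\ \ \cp\circ\cu=\delta\ \text{ on }X,\qquad
\text{(b)}\ \ M_2\circ\cu=0,\qquad
\text{(c)}\ \ M_kS_k=\qi{k},\\
&\text{(d)}\ \ M_{k+1}(M'_k\otimes\id_X)=M'_{k+1}(\id_X\otimes M_k),\\
&\text{(e)}\ \ S_{k+1}M_{k+1}=\Gamma_k(u^\circ)-\frac{t_{k+1}}{t_k}\,\Gamma_k(e)+\frac{t_{k+1}}{t_1}.
\end{align*}
\end{definition}

Note that $M_2=M_2'$ by (d). In pictures, (e) reads
\[
\Iweb{k{+}1}\ =\
\web{\draw (0,0) node[below]{$k$} -- (0,.7) -- node[left]{$k{-}1$} (0,2.3) -- (0,3) node[above]{$k$};
 \draw (0,.7) -- node[below,pos=.7]{$1$} (1.1,1.5) -- node[above,pos=.3]{$1$} (0,2.3);
 \draw (1.1,1.5) -- node[above]{$2$} (2.3,1.5);
 \draw (2.8,0) node[below]{$1$} -- (2.3,1.5) -- (2.8,3) node[above]{$1$};}
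\ -\ \frac{t_{k+1}}{t_k}\Iweb{k{-}1}\ +\ \frac{t_{k+1}}{t_1}
\web{\draw (0,0) node[below]{$k$} -- (0,3) node[above]{$k$};
 \draw (1.5,0) node[below]{$1$} -- (1.5,3) node[above]{$1$};}.
\]

\begin{remark}
These are the relations of \cite{BW}, with (c) rotated by a half turn and (e) by a quarter turn. In terms of the quantum integers $[n]=(q^n-q^{-n})/(q-q^{-1})$ used there,
\[
\qi{k}=\frac{[2k]}{[2]},\qquad t_k=\frac{[2m-4k]}{[m-2k]},\qquad \delta=\frac{[2m-4][m]}{[m-2][2]},
\]
where $[2j]/[j]$ means $q^j+q^{-j}$, also for $j=0$.
\end{remark}

Let $\Fund$ be the full monoidal subcategory of $U_\R(\om)$-modules generated by the exterior powers $\Lambda^0,\dots,\Lambda^m$ of the vector representation $V$. The definitions are recalled in Section \ref{S:rep}. We prove the following theorem for every $m\ge1$.

\begin{thm}[Bodish--Wu]\label{T:main}
For $\R=\C$ and for $\R=\F$, the assignment $k\mapsto\Lambda^k$ extends to an equivalence $\Phi:\Web\to\Fund$ of $\R$-linear pivotal categories.
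\end{thm}

\subsection{Idea of the proof}

Both categories contain a crossing satisfying the Kauffman skein relations. We show in both that an invariant $\one\to X^n$ which pairs to zero with every tangle is itself zero. For webs this gives faithfulness, and for representations it gives fullness.

Take $n$ minimal such that the space $N$ of these invariants is nonzero. All caps kill $N$, so the braid group acts on $N$ through the Hecke algebra. Since $N$ consists of invariants, the last Jucys--Murphy element acts by the scalar belonging to a box of content $1-m$. But the antisymmetrizer on $m+1$ strands vanishes, so columns have length at most $m$. This forces an eigenvalue of larger content, unless there is just one column, of length $m$. That exception is the determinant, which is not an invariant of $O(m)$.

The setup needs one calculation on three strands, Lemma \ref{L:three}. Given the braid relation, it produces the antisymmetrizers and hence the functor. Given the web relations, it produces the braid relation. From quantum groups we import only the braiding and its standard properties on $V\otimes V$, listed in Section \ref{SS:vector}.

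Several ingredients are due to others. The functor, the formula for the crossing, and the reduction to powers of $X$ are those of \cite{BW}, which follows \cite{BERT}. The recursion for the antisymmetrizers is known \cite{HS,TW}, and Lemma \ref{L:three} is modelled on the Yang--Baxter equation with spectral parameter, as used in \cite{IMO}. Lemma \ref{L:bound} is a special case of the content formula for Jucys--Murphy elements \cite{Mur}, and Lemma \ref{L:scalar} is one of its analogue for Brauer and BMW algebras \cite{Naz,LR}. We prove all of these statements here. Content conditions on modules killed by caps are a familiar tool for Brauer algebras \cite{DWH,CDM}; see also \cite{ZJ} for the pairing on matchings and \cite{Cou,LZ2} for the kernel of the action on tensor space. Our contribution is to apply one such condition to the two categories at once, in place of the fundamental theorems, and to use Lemma \ref{L:three} in both directions.

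\subsection{Structure of the paper}

Section \ref{S:web} develops the skein calculus and shows that tangles span the webs with boundary labels $1$. Section \ref{S:rep} identifies the exterior powers with the images of the antisymmetrizers. The functor is built in Section \ref{S:functor}, and Section \ref{S:equiv} shows that it is an equivalence.

\section{Skein theory for the web category}\label{S:web}

For $k\ge1$, set
\[
\lambda_k:=\frac{v^k}{\qi{k}}\qquad\text{and}\qquad\kappa_k:=\frac{z}{1+v^{m-2k}}=\frac{z\,q^{2k-m}}{t_k}.
\]
The scalars $\qi{k}$, $t_k$, $\delta$ and $r^{-1}+v^{-1}$ are positive at $q=1$, hence invertible in $\R$. Clearing denominators verifies the following identities.
\begin{gather}
\kappa_1\delta=v-r^{-1},\qquad z(\delta-1)=r-r^{-1},\label{E:s1}\\
\lambda_k+v^{-1}=\frac{\qi{k+1}}{\qi{k}},\qquad \kappa_k(\kappa_{k+1}-v)=-v^{-1}\kappa_{k+1},\label{E:s2}\\
\frac{t_{k+1}}{t_k}=v^{-1}+\kappa_k,\qquad (z-\kappa_1)\qi{k}+\frac{t_{k+1}}{t_1}=v^k,\label{E:s3}\\
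zr^{-1}-\kappa_k(r^{-1}+v^{-1})=-zv^{-k}\qi{k-1}\kappa_k.\label{E:s4}
\end{gather}

\subsection{Crossings and antisymmetrizers}

In this subsection $X$ is a self-dual object, with $\cp\circ\cu=\delta$, in any $\R$-linear pivotal category. For $x\in\End(X^2)$, we let $x_i$ act on strands $i$ and $i+1$.

\begin{definition}
A \emph{crossing} is an invertible $\beta\in\End(X^2)$ such that
\[
\beta e=e\beta=r^{-1}e,\qquad \beta-\beta^{-1}=z(1-e),\qquad \beta^\circ=\beta^{-1}.
\]
It is a \emph{Kauffman crossing} if in addition $\beta_1\beta_2\beta_1=\beta_2\beta_1\beta_2$.
\end{definition}

Let $\beta$ be a crossing. Rotating the second relation gives $(\beta^{-1})^\circ=\beta$, so $\beta^*=\beta$. Sliding a crossing around a cup or a cap inverts it, and therefore
\begin{equation}\label{E:slide}
\beta_1\beta_2e_1=e_2e_1=e_2\beta_1\beta_2,\qquad
\beta_2\beta_1e_2=e_1e_2=e_1\beta_2\beta_1,\qquad
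\beta_2e_1e_2=\beta_1^{-1}e_2.
\end{equation}
Define
\[
\alpha:=\beta+v^{-1},\qquad Y(k):=\lambda_k-\beta-\kappa_ke,\qquad u:=Y(1)=v-\beta-\kappa_1e.
\]
(In $\Web$ this $u$ will be the one in Definition \ref{D:web}.) Since $e\alpha=\alpha e=(r^{-1}+v^{-1})e$, we have
\begin{equation}\label{E:anti}
\alpha y=0\quad\Longrightarrow\quad ey=0\ \text{ and }\ Y(k)y=\frac{\qi{k+1}}{\qi{k}}\,y,
\end{equation}
and similarly with $y$ on the left. Next, $\alpha(v-\beta)=1+z\beta-\beta^2=zr^{-1}e$, so \eqref{E:s4} gives
\begin{equation}\label{E:two}
\alpha(v-\beta-\kappa_ke)=-zv^{-k}\qi{k-1}\kappa_k\,e.
\end{equation}
In particular $\alpha u=0$.

\begin{lemma}\label{L:three}
For any crossing and any $k\ge2$,
\[
\alpha_2\,Y_1(k-1)\,Y_2(k)\,u_1=\alpha_2\,\beta_1\beta_2\,u_1 .
\]
\end{lemma}

\begin{proof}
We have $\beta_1u_1=-v^{-1}u_1$ and $e_1u_1=0$. By \eqref{E:slide}, also $e_1\beta_2u_1=e_1e_2\beta_1^{-1}u_1=-v\,e_1e_2u_1$. Expanding the product and using \eqref{E:s2},
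\[
Y_1(k-1)Y_2(k)u_1=\Big(\beta_1\beta_2+\lambda_{k-1}(v-\beta_2-\kappa_ke_2)+\kappa_k(\beta_1e_2-v^{-1}e_1e_2)\Big)u_1.
\]
By \eqref{E:two}, $\alpha_2$ sends the second summand in the bracket to $-zv^{-1}\kappa_ke_2$. It sends the third to $+zv^{-1}\kappa_ke_2$, because \eqref{E:slide} gives
\[
\alpha_2(\beta_1e_2-v^{-1}e_1e_2)=(1-v^{-2})e_1e_2+v^{-1}(\beta_1-\beta_1^{-1})e_2=zv^{-1}e_2.\qedhere
\]
\end{proof}

\begin{definition}
Define $P_k\in\End(X^k)$ by $P_0=\id_\one$, $P_1=\id_X$, and
\begin{equation}\label{E:rec}
P_{k+1}:=\frac{\qi{k}}{\qi{k+1}}\,P_k\,Y_k(k)\,P_k.
\end{equation}
Here and below, $P_k$ acts on $X^n$ through the first $k$ strands.
\end{definition}

\begin{proposition}\label{P:anti}
Let $\beta$ be a Kauffman crossing.
\begin{enumerate}
\item If $\alpha_iy=0$ for all $i<k$, then $P_ky=y$. If $y\alpha_i=0$ for all $i<k$, then $yP_k=y$.
\item We have $\alpha_iP_k=0=P_k\alpha_i$ for all $i<k$, and $P_k^2=P_k=P_k^*$.
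\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from \eqref{E:anti} and \eqref{E:rec} by induction.

We prove $\alpha_iP_k=0$ by induction too, starting from $P_2=u/\qi{2}$. Suppose it holds for some $k\ge2$. Then $\alpha_iP_{k+1}=0$ for $i<k$. For $i=k$, expand the left copy of $P_k$ in \eqref{E:rec}. The element $P_{k-1}$ commutes with $Y_k(k)$ and $\alpha_k$, and $P_{k-1}P_k=P_k$ by (1). Hence $\alpha_kP_{k+1}$ is a multiple of
\[
P_{k-1}\,\alpha_kY_{k-1}(k-1)Y_k(k)\,P_k
=P_{k-1}\,\alpha_k\beta_{k-1}\beta_k\,P_k
=P_{k-1}\,\beta_{k-1}\beta_k\,\alpha_{k-1}P_k=0.
\]
The first equality is Lemma \ref{L:three}, which applies since $P_k=u_{k-1}P_k/\qi{2}$. The second is the braid relation.

A half turn now gives $P_k^*\alpha_i=0$ for $i<k$, so $P_k^*P_k=P_k^*$ by (1). The left side is fixed by the half turn. Thus $P_k^*=P_k$, and the remaining claims follow.
\end{proof}

The next lemma restates relation (e). We will use it in both categories.

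\begin{lemma}\label{L:e}
Suppose that morphisms $M_k,M_k'$ in a pivotal category satisfy \textup{(c)}, and that $\beta=v-S_2M_2-\kappa_1e$ is a crossing. Then the right side of \textup{(e)} equals $\Gamma_k(Y(k))$ for all $k\ge1$.
\end{lemma}

\begin{proof}
Rotating $u=v-\beta-\kappa_1e$ gives $u^\circ=ve-\beta^{-1}-\kappa_1=v^{-1}e-\beta+(z-\kappa_1)$. Also $\Gamma_k(\id)=\qi{k}$ by (c). By \eqref{E:s3}, the right side of (e) is therefore $v^k-\Gamma_k(\beta)-\kappa_k\Gamma_k(e)=\Gamma_k(Y(k))$.
\end{proof}

\subsection{The braiding}

For the rest of this section we work in $\Web$.

\begin{proposition}\label{P:braid}
The morphism $\beta:=v-u-\kappa_1e$ is a Kauffman crossing.
\end{proposition}

\begin{proof}
By (a), (b) and (c), the morphisms $u/\qi{2}$ and $e/\delta$ are orthogonal idempotents. By \eqref{E:s1}, $\beta$ acts on them by $-v^{-1}$ and $r^{-1}$, and it acts by $v$ on the complementary idempotent. So $\beta$ is invertible, and the first two relations for a crossing hold on each of the three pieces. Relation (e) for $k=1$ says $u^\circ=u+(v^{-1}+\kappa_1)(e-1)$. Hence
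\[
\beta^\circ=ve-u^\circ-\kappa_1=v^{-1}-u+(z-\kappa_1)e=\beta-z(1-e)=\beta^{-1},
\]
and $\beta$ is a crossing.

Lemma \ref{L:e}, followed by the half turn of (d), gives
\[
u_1Y_2(2)u_1=(S_2\otimes\id)S_3M_3(M_2\otimes\id)=(\id\otimes S_2)M_3^*M_3(M_2\otimes\id).
\]
This is killed by $\alpha_2$, since $\alpha S_2=\alpha uS_2/\qi{2}=0$. Put $g:=\beta_1\beta_2$. Lemma \ref{L:three} with $k=2$ now says $\alpha_2gu_1=0$, so $u_2gu_1=\qi{2}\,gu_1$ by \eqref{E:anti}. The half turn fixes $g$ and exchanges $u_1$ with $u_2$, so also $u_2gu_1=\qi{2}\,u_2g$. Thus $gu_1=u_2g$. Since $ge_1=e_2g$ by \eqref{E:slide}, we get $g\beta_1=\beta_2g$, which is the braid relation.
\end{proof}

\subsection{Spanning by tangles}

Given a Kauffman crossing, every tangle diagram defines a morphism between powers of $X$. It is unchanged by the second and third Reidemeister moves, and a curl contributes $r^{\pm1}$. We call linear combinations of these morphisms \emph{skein morphisms}.

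Starting from $\pi_0=\iota_0=\id_\one$, define $\pi_k:X^k\to k$ and $\iota_k:k\to X^k$ by
\[
\pi_k:=M_k(\pi_{k-1}\otimes\id_X),\qquad \iota_k:=\qi{k}^{-1}(\iota_{k-1}\otimes\id_X)S_k.
\]

\begin{lemma}\label{L:retract}
We have $\pi_k\iota_k=\id_k$ and $\iota_k\pi_k=P_k$. In particular, $P_{m+1}=0$ in $\Web$.
\end{lemma}

\begin{proof}
The first equation follows from (c). It implies $M_k=\pi_k(\iota_{k-1}\otimes\id)$ and $S_k=\qi{k}(\pi_{k-1}\otimes\id)\iota_k$. The second is clear for $k\le1$. By Lemma \ref{L:e} and induction,
\[
\iota_{k+1}\pi_{k+1}=\frac{1}{\qi{k+1}}(\iota_k\otimes\id)\,\Gamma_k(Y(k))\,(\pi_k\otimes\id)
=\frac{\qi{k}}{\qi{k+1}}P_kP_{k-1}Y_k(k)P_k=P_{k+1}.\qedhere
\]
\end{proof}

\begin{proposition}\label{P:span}
Every morphism $X^a\to X^b$ in $\Web$ is a skein morphism. The space $\Hom(\one,X^n)$ is zero for odd $n$. For even $n$ it is spanned by the morphisms $w\circ\cu^{\otimes n/2}$, where $w$ is a braid. In particular, $\End(\one)=\R\cdot\id$.
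\end{proposition}

\begin{proof}
By (d) and induction, $\pi_k=M_k'(\id_X\otimes\pi_{k-1})$. A half turn then gives $\pi_k^*=\qi{k}!\,\iota_k$. Cut a web into horizontal layers, each containing one vertex, cup or cap. Wherever a cut meets a strand labelled $k$, insert $\id_k=\pi_k\iota_k$. A vertical strand becomes $P_k$, and so does a vertex, since
\[
\iota_kM_k(\pi_{k-1}\otimes\id)=P_k=\iota_kM_k'(\id\otimes\pi_{k-1}).
\]
A cap or cup labelled $k$ becomes a bent copy of $\pi_k^*\pi_k$ or $\iota_k\iota_k^*$, and both are multiples of $P_k$. As $P_k$ is a skein morphism, the first claim follows.

The rest is the usual argument with descending diagrams \cite{MW}. Changing a crossing in a tangle diagram $\one\to X^n$ alters it by diagrams with fewer crossings. By induction, it suffices to consider diagrams whose components are unknotted and lie at different heights. After removing curls and closed components, at the cost of powers of $r$ and $\delta$, such a tangle is isotopic to a braid placed on a row of cups.
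\end{proof}

\section{Representations of the quantum orthogonal group}\label{S:rep}

\subsection{The vector representation}\label{SS:vector}

We use the conventions of \cite{BW}. For $m\ge3$, the algebra $U_\F(\som)$ is the Drinfeld--Jimbo quantum group, with parameter $q$ for odd $m$ and $q^2$ for even $m$. For all $m$, $U_\C(\som)$ is the enveloping algebra. The Hopf algebra $U_\R(\om)$ is obtained by adjoining a grouplike involution $\sigma$. It is central for odd $m$, and it induces the diagram automorphism for even $m$. On the $m$-dimensional vector representation $V$, it acts by $-1$ for odd $m$. For even $m$, it exchanges the two middle vectors of the standard weight basis and fixes the others.

We need three standard facts. See \cite[Chapter 7]{Jan} for the braiding, \cite{Tur} and \cite[Chapter 8]{KS} for its matrix on $V\otimes V$ and the skein relations, and \cite[Sections 6 and 8]{LZ1} for its eigenvalues and for $\sigma$.

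\begin{enumerate}
\item[(V1)] The finite dimensional type-$\mathbf 1$ modules of $U_\R(\som)$ with weights in $\mathbb Z^{\lfloor m/2\rfloor}$ form a ribbon category. In it, $V$ is symmetrically self-dual of dimension $\delta$, and the braiding $\beta$ of $V$ with itself is a Kauffman crossing. The braiding $\beta$, the cup, the cap, and the pivotal structure all commute with $\sigma$.
\item[(V2)] Let $S^2\subset V\otimes V$ be the sum of the submodule generated by the square of a highest weight vector and the image of the cup. Then $\beta$ acts on these two submodules by $v$ and $r^{-1}$, and on a complement to $S^2$ by $-v^{-1}$.
\item[(V3)] For $\R=\F$, the matrices of $\beta$, $e$ and $\sigma$ in the standard basis are regular at $q=1$, where they become the matrices for $\R=\C$. In that case $\beta$ is the flip, the cap is a nondegenerate symmetric form, and $\det\sigma=-1$.
\end{enumerate}

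For $m\le2$ these facts can be read off directly. If $m=1$, then $U_\R(\som)=\R$ and $\beta=e=1$. If $m=2$, then $V$ has a basis $a,b$ of weights $\pm1$, with $\cu=a\otimes b+b\otimes a$. Here $U_\F(\mathfrak{so}_2)=\F[K^{\pm1}]$, with $\sigma K\sigma=K^{-1}$ and with $K$ acting on weight $\mu$ by $v^\mu$. On vectors of weights $\mu$ and $\nu$, the braiding is $v^{\mu\nu}$ times the flip.

\subsection{The exterior powers}

The quantum exterior algebra $\Lambda^\bullet$ is the quotient of the tensor algebra of $V$ by the ideal generated by $S^2$. Let $p_k:V^k\to\Lambda^k$ be the quotient map.

\begin{lemma}\label{L:ext}
There is a module map $j_k:\Lambda^k\to V^k$ with $p_kj_k=\id$ and $j_kp_k=P_k$. Moreover, $\Lambda^k=0$ for $k>m$, and $\sigma$ acts on $\Lambda^m$ by $-1$.
\end{lemma}

\begin{proof}
By (V2), $S^2$ is the image of $\alpha$, so $\ker p_k=\sum_{i<k}\operatorname{im}\alpha_i$. Proposition \ref{P:anti} gives $P_k\alpha_i=0$ and $p_kP_k=p_k$. Hence $p_k$ and the idempotent $P_k$ have the same kernel, which yields $j_k$.

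The other claims are clear for $\R=\C$, where $\Lambda^k$ is the usual exterior power. For $\R=\F$, the ordinary matrix traces of $P_k$ and $\sigma P_k$ are the traces of $1$ and of the involution $\sigma$ on $\Lambda^k$, so they are integers. By (V3) and \eqref{E:rec}, we may compute them at $q=1$. Thus $\dim\Lambda^k=\binom mk$, and $\sigma$ has trace $-1$ on the line $\Lambda^m$.
\end{proof}

\section{Existence of the functor}\label{S:functor}

Nested caps and cups make $V^k$ self-dual. Since $P_k^*=P_k$, they restrict to a symmetric self-duality of the summand $\Lambda^k$. We rescale it by setting
\[
\cp_{\Lambda^k}:=\qi{k}!\;\cp_{V^k}\circ(j_k\otimes j_k),\qquad
\cu_{\Lambda^k}:=\frac{1}{\qi{k}!}\,(p_k\otimes p_k)\circ\cu_{V^k}.
\]
With this choice, $p_k^*=\qi{k}!\,j_k$ and $j_k^*=p_k/\qi{k}!$.

\begin{thm}\label{T:functor}
There is a pivotal functor $\Phi:\Web\to\Fund$ which sends $k$ to $\Lambda^k$, the vertices $M_k$ and $M_k'$ to the multiplication maps of $\Lambda^\bullet$, and the crossing to the braiding of $V$.
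\end{thm}

\begin{proof}
Denote the proposed images by the same letters as the generators. Then
\[
M_k=p_k(j_{k-1}\otimes\id),\qquad M_k'=p_k(\id\otimes j_{k-1}),\qquad S_k=(M'_k)^*=\qi{k}\,(p_{k-1}\otimes\id)j_k.
\]
We have $\Lambda^k=0$ for $k>m$ by Lemma \ref{L:ext}. Relations (a) and (b) are in (V1) and (V2), and (d) is associativity. For (c), we find $M_kS_k=\qi{k}\,p_kP_{k-1}j_k=\qi{k}$.

Next, $S_2M_2=\qi{2}P_2=Y(1)$, so $v-S_2M_2-\kappa_1e$ is the braiding of $V$, and Lemma \ref{L:e} applies. Relation (e) therefore follows from \eqref{E:rec}:
\[
S_{k+1}M_{k+1}=\qi{k+1}\,(p_k\otimes\id)P_{k+1}(j_k\otimes\id)
=\qi{k}\,(p_k\otimes\id)Y_k(k)(j_k\otimes\id)=\Gamma_k(Y(k)).\qedhere
\]
\end{proof}

\section{Proof of the equivalence}\label{S:equiv}

In Sections \ref{SS:JM} and \ref{SS:sep} we work in either $\Web$ or $\Fund$. In the second case $X$ means $V$. In both cases $P_{m+1}=0$, by Lemmas \ref{L:retract} and \ref{L:ext}.

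\subsection{A Jucys--Murphy element}\label{SS:JM}

Let $B_n\subset\End(X^n)$ be the subalgebra generated by the $\beta_i$ and $e_i$. Call a $B_n$-module \emph{traceless} if every $e_i$ acts by zero. On such a module, $\beta_i^2=1+z\beta_i$. Define $L_1:=0$ and $L_{k+1}:=\beta_kL_k\beta_k+\beta_k$. Unwinding the recursion and applying the braid relations gives
\begin{equation}\label{E:L}
L_{k+1}=\sum_{i=1}^{k}\beta_i\cdots\beta_{k-1}\,\beta_k\,\beta_{k-1}\cdots\beta_i.
\end{equation}
If $\R=\C$, then $L_{k+1}$ is the sum of the transpositions $(i,k+1)$ with $i\le k$. If $\R=\F$, induction shows that on a traceless module
\begin{equation}\label{E:J}
1+zL_{k+1}=J_{k+1}:=\beta_k\cdots\beta_1\beta_1\cdots\beta_k,
\end{equation}
the braid in which strand $k+1$ encircles the first $k$ strands. In either case, $L_{k+1}$ commutes with $\beta_1,\dots,\beta_{k-1}$ on a traceless module, and hence with $P_k$.

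For $c\in\mathbb Z$, put $\gamma(c):=v^c\qi{c}$. These scalars are distinct, since $\gamma(c)=c$ at $q=1$. They satisfy $\gamma(c+1)=v^2\gamma(c)+v$ and $1+z\gamma(c)=v^{2c}$.

\begin{lemma}\label{L:bound}
Let $n\ge1$ and let $N\ne0$ be a traceless $B_n$-module. Then $L_n$ has an eigenvalue $\gamma(c)$ on $N$ with $c\ge1-m$. One can take $c>1-m$, unless $n=m$ and $P_mN\neq0$.
\end{lemma}

\begin{proof}
We use induction on $n$. Let $k\le n$ be maximal such that $N':=P_kN\ne0$. Then $1\le k\le m$.

Suppose $k=n$. Every $\beta_i$ acts on $N'$ by $-v^{-1}$, so by \eqref{E:L} the element $L_n$ acts on $N'$ by
\[
-(v^{-1}+v^{-3}+\dots+v^{3-2n})=\gamma(1-n).
\]
Since $n\le m$, the claim holds with $c=1-n$.

Suppose $k<n$. Then $P_{k+1}N=0$, so \eqref{E:rec} says that $P_k\beta_kP_k=\lambda_kP_k$ on $N$. By \eqref{E:L} and Proposition \ref{P:anti}, we have on $N$
\[
L_{k+1}P_k=P_kL_{k+1}P_k=(1+v^{-2}+\dots+v^{2-2k})\,\lambda_kP_k=vP_k.
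\]
Now $N'$ is a traceless module for $B_{n-k}$ acting on the last $n-k$ strands. Let $L_i'$ be the corresponding Jucys--Murphy elements. We claim that
\[
L_{k+i}=v^2L_i'+v\quad\text{on }N',\qquad 1\le i\le n-k.
\]
We have just proved the case $i=1$. The step from $i$ to $i+1$ is
\[
\beta_{k+i}(v^2L_i'+v)\beta_{k+i}+\beta_{k+i}=v^2\beta_{k+i}L_i'\beta_{k+i}+(vz+1)\beta_{k+i}+v=v^2L'_{i+1}+v.
\]
By induction, $L'_{n-k}$ has an eigenvalue $\gamma(c')$ on $N'$ with $c'\ge1-m$. Thus $L_n$ has the eigenvalue $\gamma(c'+1)$, and $c'+1>1-m$.
\end{proof}

\begin{lemma}\label{L:scalar}
Let $n\ge1$ and let $N\subset\Hom(\one,X^n)$ be a traceless $B_n$-submodule. Then $L_n$ acts on $N$ by $\gamma(1-m)$.
\end{lemma}

\begin{proof}
Let $f\in N$. Bending the last strand, write $f=(h\otimes\id_X)\circ\cu$ with $h:X\to X^{n-1}$.

Suppose $\R=\F$. A strand slides both over and under $h$. This follows from Proposition \ref{P:span} for webs, and from naturality of the braiding for representations. Therefore
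\[
J_nf=(h\otimes\id_X)\,\beta^2\circ\cu=r^{-2}f=v^{2(1-m)}f,
\]
and the claim follows from \eqref{E:J}.

Suppose $\R=\C$. Let $s_{in}$ and $e_{in}$ denote $\beta$ and $e$ acting on strands $i$ and $n$, and put $\Omega:=\sum_{i<n}(s_{in}-e_{in})$. Each $e_{in}$ is conjugate to $e_{n-1}$ by a permutation, so $\Omega=L_n$ on $N$. It suffices to show that $\Omega f=(1-m)f$ for every $f:\one\to X^n$.

For representations, let $E_{ab}$ be the matrix units for an orthonormal basis of $V$, and put $x_{ab}:=E_{ab}-E_{ba}\in\som$. Then $\beta-e=-\sum_{a<b}x_{ab}\otimes x_{ab}$. Since $h$ commutes with $\som$,
\[
\Omega f=(h\otimes\id_X)(\beta-e)\circ\cu=(1-m)f.
\]
For webs, Proposition \ref{P:span} lets us assume that $f$ is a perfect matching. The partner of $n$ contributes $(1-m)f$. Any other pair $\{i,j\}$ contributes zero, because $s_{in}f=e_{jn}f$ and $s_{jn}f=e_{in}f$.
\end{proof}

\subsection{Tangles separate invariants}\label{SS:sep}

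\begin{proposition}\label{P:sep}
If $f:\one\to X^n$ satisfies $gf=0$ for every skein morphism $g:X^n\to\one$, then $f=0$.
\end{proposition}

\begin{proof}
Let $N_n$ be the space of all such $f$. Taking $g=\id$ shows that $N_0=0$. Suppose that $n\ge1$ is minimal with $N_n\ne0$. The space $N_n$ is stable under $B_n$. A cap on two adjacent strands maps it into $N_{n-2}=0$, so it is traceless. Comparing Lemmas \ref{L:bound} and \ref{L:scalar}, we find that $n=m$ and $P_mN_m\ne0$.

However, $P_mf=0$ for every $f:\one\to X^m$. For representations, this holds because $\sigma$ acts by $-1$ on the image of $P_m$ and by $1$ on $\one$. For webs, Proposition \ref{P:span} lets us assume that $m$ is even and $f=w\circ\cu^{\otimes m/2}$. Then $P_mw$ is a multiple of $P_m$, and $P_m$ kills a cup because $P_me_1=0$. This contradiction completes the proof.
\end{proof}

\subsection{Faithfulness and fullness}

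\begin{corollary}\label{C:faithful}
The functor $\Phi$ is injective on $\Hom(\one,X^n)$ for all $n\ge0$.
\end{corollary}

\begin{proof}
Suppose $\Phi(f)=0$, and let $g:X^n\to\one$ be a skein morphism. By Proposition \ref{P:span}, $gf$ is a scalar, and this scalar is $\Phi(gf)=0$. Hence $f=0$, by Proposition \ref{P:sep} for webs.
\end{proof}

\begin{corollary}\label{C:full}
The functor $\Phi$ maps $\Hom(X^n,\one)$ onto $\Hom_{U_\R(\om)}(V^n,\one)$ for all $n\ge0$.
\end{corollary}

\begin{proof}
The image $T$ contains every skein morphism $V^n\to\one$. By Proposition \ref{P:sep} for representations, composition embeds $\Hom_{U_\R(\om)}(\one,V^n)$ in the linear dual of $T$. Therefore
\[
\dim T\ge\dim\Hom_{U_\R(\om)}(\one,V^n)=\dim\Hom_{U_\R(\om)}(V^n,\one),
\]
where the equality comes from the half turn. These dimensions are finite, so $T$ is the whole space.
\end{proof}

\subsection{Main theorem}

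\begin{proof}[Proof of Theorem \ref{T:main}]
The functor $\Phi$ of Theorem \ref{T:functor} commutes with bending strands, since it is pivotal. Corollaries \ref{C:faithful} and \ref{C:full} thus show that it is bijective on $\Hom(X^a,X^b)$ for all $a,b\ge0$. By Lemma \ref{L:retract}, every object of $\Web$ is a retract of a power of $X$. The map induced by $\Phi$ on any morphism space is then a retract of a bijective linear map, so $\Phi$ is fully faithful. Every object of $\Fund$ is a tensor product of the modules $\Lambda^k=\Phi(k)$, so $\Phi$ is also essentially surjective.
\end{proof}

\end{document}
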